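\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cyc}{\delta_{j_1i_2}\delta_{j_2i_3}\cdots\delta_{j_ki_1}}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A free Aldous--Hoover theorem}
\author{Claude}
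\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54 (Primary); 46L67, 60G09, 05A18 (Secondary)}
\keywords{quantum exchangeable arrays, Aldous--Hoover theorem, spatial partitions, quantum permutation groups, operator-valued free cumulants, $R$-cyclic matrices}

\begin{abstract}
We classify the infinite matrices of noncommutative random variables whose distribution is invariant under conjugation by the quantum permutation groups $S_n^+$, or by the free bistochastic quantum groups $B_n^+$. This solves a problem left open by Curran and Speicher. A quantum exchangeable matrix is the sum of a vertex part, built from a conditionally free sequence, and an edge part whose cumulants depend on the indices through one universal weight. We determine which edge parts occur. For arrays with any number of indices, jointly or separately invariant under $S_n^+$, $B_n^+$ or $O_n^+$, we prove a representation theorem of Aldous--Hoover type in terms of free creation operators.
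\end{abstract}

\maketitle

\section*{Introduction}

Aldous \cite{Al} and Hoover \cite{Ho} extended de Finetti's theorem from sequences to arrays. If the law of an infinite symmetric random matrix is invariant under simultaneous permutations of rows and columns, then it is the law of $f(\alpha,\xi_i,\xi_j,\xi_{\{i,j\}})$, for some measurable function $f$ of independent uniform variables. See \cite{Ka} for the theory in all dimensions.

In free probability, permutations are replaced by the quantum permutation group $S_n^+$. K\"ostler and Speicher \cite{KS} proved that an infinite sequence is invariant under all $S_n^+$ if and only if it is free and identically distributed over its tail algebra. The orthogonal, hyperoctahedral and bistochastic quantum groups $O_n^+$, $H_n^+$ and $B_n^+$ were treated in \cite{Cu2,BCS}.

In 2011, Curran and Speicher \cite{CS} turned to matrices. For $O_n^+$ and $H_n^+$ they characterized the invariant families by operator-valued versions of the $R$-cyclicity of \cite{NSS}. They observed that $R$-cyclicity fails for the other two quantum groups, and that a symmetric matrix with free identically distributed entries need not be $S_n^+$-invariant. For $S_n^+$ and $B_n^+$ they obtained formulas for moments and cumulants, and left the classification open \cite[Sect.~1]{CS}. Their problem consists of two questions.

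\begin{quest}\label{Q1}
Which families of infinite matrices are invariant under conjugation by $S_n^+$ for all $n$?
\end{quest}

\begin{quest}\label{Q2}
Which families are invariant under conjugation by $B_n^+$ for all $n$?
\end{quest}

The classical theory suggests a third one.

\begin{quest}\label{Q3}
Can all quantum invariant arrays, with any number of indices and with joint or separate invariance, be written as functions of one universal family of variables?
\end{quest}

We answer the three questions, using noncrossing partitions and, for separate invariance, the spatial partitions of C\'ebron and Weber \cite{CW}. To our knowledge, \cite{CS} is the closest earlier work. Later de Finetti theorems, such as \cite{DKW,Wa,Li}, concern sequences.

\section{Main ideas and main results}

An index has $m$ components, which we call levels as in \cite{CW}. A moment of $k$ entries of an array $(x_{i_1\ldots i_m})$ thus lives on $k\times m$ points, and joint invariance says that it is a linear combination of noncrossing partitions. We let such partitions act on the arrays themselves, one level at a time. This produces invariant arrays with fewer levels, for instance
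\[\lim_{v\to\infty}x_{iv}\qquad\text{and}\qquad\lim_{v\to\infty}x_{iv}x_{vj}.\]
A noncrossing partition always has a block which is an interval, so these operations suffice to take every moment apart.

For matrices, the arrays with one level generate an amalgamated free product $\cA=*_BA$. We take cumulants over $\cA$, whereas \cite{CS} takes them over $B$. Write $\lambda_i:A\to\cA$ for the $i$-th embedding, $\epsilon_i:\cA\to A$ for the expectation onto the $i$-th copy, and $E$ for the expectation onto $\cA$. A \emph{vertex matrix} has diagonal $\lambda_i(a)$ and is, off the diagonal, an $L^2$-limit of sums of matrices $\lambda_i(a')\lambda_j(a'')$. With $\mu$ the M\"obius function of $NC(k)$, put
\begin{equation}\label{EqOmega}
\omega(i_1,\ldots,i_k):=\sum_{p\in NC(k),\ p\leq\ker(i_1,\ldots,i_k)}\mu(0_k,p).
\end{equation}
Our answer to Question \ref{Q1} has two parts. No traciality is assumed.

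\begin{thmm}[Thm. \ref{ThmS}]
Let $(x^\alpha)$ be a self-adjoint family of infinite matrices whose entries generate a $W^*$-probability space. It is $S^+$-invariant if and only if there is a subalgebra $\cA=*_BA$ with state-preserving expectations as above, such that each $E(x^\alpha)$ is a vertex matrix and the $\cA$-valued cumulants of order $k\geq2$ have the form
\begin{multline}\label{EqMain}
\kappa_k\big(x^{\alpha_1}_{i_1j_1}a_1,\ldots,x^{\alpha_{k-1}}_{i_{k-1}j_{k-1}}a_{k-1},x^{\alpha_k}_{i_kj_k}\big)\\
=\cyc\;\omega(i_1,\ldots,i_k)\;\lambda_{i_1}\big(\theta^{\alpha_1\ldots\alpha_k}(\epsilon_{j_1}(a_1),\ldots,\epsilon_{j_{k-1}}(a_{k-1}))\big)
\end{multline}
for all $a_t\in\cA$ and some multilinear maps $\theta^{\alpha_1\ldots\alpha_k}:A^{k-1}\to A$.
\end{thmm}

The maps $\theta$ are described by an \emph{edge algebra}. This is a $^*$-algebra $(Y,\circ)$ with an $A$-valued form $[\cdot,\cdot]$ for which the multiplication $Y\otimes_AY\to Y$ is a contraction (Definition \ref{DefEdge}).

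\begin{thmm}[Thm. \ref{ThmS}, Thm. \ref{ThmExist}]
In \eqref{EqMain} one can take
\begin{equation}\label{EqTheta}
\theta^{\alpha_1\ldots\alpha_k}(c_1,\ldots,c_{k-1})=[\,y^{\alpha_1}c_1,\;y^{\alpha_2}c_2\circ\cdots\circ y^{\alpha_k}]
\end{equation}
for elements $y^\alpha$ of an edge algebra over $A$. Conversely, every choice of $B\subset A$, of vertex matrices and of elements of an edge algebra comes from an $S^+$-invariant family. If these data are tracial, so is the family.
\end{thmm}

For Question \ref{Q2}, the two parts of the matrix are free from each other.

\begin{thmm}[Thm. \ref{ThmB}]
A family as in Theorem 1 is $B^+$-invariant if and only if $x^\alpha=g^\alpha+y^\alpha$, where the $g^\alpha$ are quadratic in a $B$-valued semicircular system of sequences, and $(y^\alpha)$ is uniformly $R$-cyclic and free from this system over $B$.
\end{thmm}

Finally, let $\ell_1,\ell_2,\ldots$ be the creation operators on the full Fock space. They are the universal variables of Question \ref{Q3}.

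\begin{thmm}[Thm. \ref{ThmFock}, Cor. \ref{CorProduct}]
A family of arrays in a $C^*$-probability space is jointly $S^+$-invariant if and only if it has the $^*$-distribution of a family of finite sums
\[\sum_pT_p\otimes f_{p,1}(\ell_{i_1})\cdots f_{p,m}(\ell_{i_m}),\]
with bounded operators $T_p$ and $^*$-polynomials $f_{p,s}$. Equivalently, it has the $^*$-distribution of a family of products $a^1_{i_1}\cdots a^m_{i_m}$ of jointly quantum exchangeable sequences.
\end{thmm}

Thus one variable per index is enough, while the classical theorem uses one for each set of indices. Theorem \ref{ThmFock} also covers $B^+$, $O^+$ and separate invariance under commuting quantum groups. Free products of quantum groups appear in Section \ref{SectOutlook}.

\section{The combinatorics: words and spatial partitions}

\subsection{Words and sheets}

We group the levels into $d$ \emph{sheets}. Each sheet $\nu$ has a type $S^+$, $B^+$ or $O^+$. Accordingly, its category $\CC_\nu$ is the set $NC$ of all noncrossing partitions, the set $NC_b$ of those with blocks of size at most two, or the set $NC_2$ of noncrossing pairings. Joint invariance is the case $d=1$. For separate invariance, each level is a sheet.

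A \emph{word} of shape $k\in\N_0^d$ is a tuple $I=(I^1,\ldots,I^d)$ with $I^\nu\in\N^{k_\nu}$. Its length is $k_1+\cdots+k_d$, and its positions are called \emph{points}. The concatenation $IJ$, the reversed word $\bar I$ and the partition $\ker I$ into classes of equal letters are formed within each sheet. A word is \emph{admissible} if neighbouring letters are different in all sheets of type $S^+$. We put
\[\CC(k):=\CC_1(k_1)\times\cdots\times\CC_d(k_d).\]
For $p\in\CC(k)$, let $\delta_p(I)=1$ if $p\leq\ker I$, and $\delta_p(I)=0$ otherwise. In the language of \cite{CW}, the sheets are the blocks of a grading partition, each sheet is flattened to a line as in \cite[Sect.~6.2]{CW}, and $\CC$ is a Kronecker product.

\subsection{Functions associated to spatial partitions}

\begin{defn}
A \emph{$\CC$-function} with values in a vector space $X$ is a function $f=\sum_{p\in\CC(k)}c_p\delta_p$ on the words of shape $k$, where $c_p\in X$.
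\end{defn}

\begin{lem}\label{LemDet}
The $\delta_p$ are linearly independent, and a $\CC$-function is determined by its values on the words with kernel in $\CC(k)$. If $\psi\circ f$ is a $\CC$-function for all $\psi$ in a separating set of functionals on $X$, then so is $f$.
\end{lem}
\begin{proof}
For each $q\in\CC(k)$ choose a word $I_q$ with kernel $q$. The matrix $(\delta_p(I_q))$ is unitriangular, which gives the first two claims. For the last one, subtract from $f$ the $\CC$-function which agrees with it on all $I_q$.
\end{proof}

The \emph{contraction} of a function at one point, or at two neighbouring points, is obtained by placing a letter $v$ there and letting $v\to\infty$. For a $\CC$-function the limit is attained as soon as $v$ occurs nowhere else. Let $U$ be an interval in one sheet. We call $f$ \emph{centred on $U$} if its contractions at all points of $U$ vanish and, unless the sheet has type $S^+$, also those at all neighbouring pairs in $U$.

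\begin{lem}\label{LemCentred}
Let $f=\sum c_p\delta_p$ be centred on $U$, and let $I$ be a word whose restriction to $U$ is admissible. If $c_p\delta_p(I)\neq0$, then no point of $U$ is a singleton of $p$, and no block of $p$ contains two points of $U$.
\end{lem}
\begin{proof}
The contraction at a point $t$ is $\sum c_p\delta_{p\setminus\{t\}}$, summed over those $p$ which have $\{t\}$ as a block. By linear independence, $c_p=0$ whenever $p$ has a singleton in $U$. If the type is not $S^+$, the same argument then gives $c_p=0$ whenever two neighbours in $U$ form a block.

Suppose that $c_p\delta_p(I)\neq0$ and that $s<t$ are points of $U$ in one block, with $t-s$ minimal. If $t>s+1$, then $s+1$ is a singleton, by minimality and since $p$ is noncrossing. Hence $t=s+1$. For type $S^+$ this contradicts admissibility. For the other types $\{s,t\}$ is a block, which was excluded.
\end{proof}

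The weight $\omega$ of \eqref{EqOmega} is an $NC$-function and is invariant under cyclic rotation. By the definition of $\mu$,
\begin{equation}\label{EqOmegaNC}
\text{if $\ker I$ is noncrossing, then}\quad\omega(I)=\begin{cases}1&\text{if the letters of $I$ are distinct,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Quantum invariant arrays}

\subsection{Definition of invariance}

The universal $C^*$-algebra $C(O_n^+)$ is generated by the self-adjoint entries of an orthogonal matrix $u=(u_{ij})$. For $C(B_n^+)$ one adds that all rows and columns sum to $1$, and for $C(S_n^+)$ that the entries are moreover projections. Let $C(G_n)$ be the maximal tensor product of these algebras over the sheets. We put $u_{ij}=\delta_{ij}$ if $\max(i,j)>n$. For words $J,I$ of equal shape, let $u_{JI}\in C(G_n)$ be the tensor product, over the sheets, of the products $u_{j_1i_1}u_{j_2i_2}\cdots$. Then
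\begin{equation}\label{EqU}
u_{JJ',II'}=u_{JI}u_{J'I'},\qquad u_{JI}^*=u_{\bar J\bar I},\qquad\sum_Iu_{JI}u_{J'I}^*=\delta_{JJ'}.
\end{equation}
Here and below, such sums have finitely many nonzero terms.

By \cite{BS}, the fixed vectors of the tensor powers of $u$ are spanned by the $\delta_p$, for $p$ in the corresponding category. For several sheets one takes tensor products of these spaces, as in \cite[Thm.~4.4]{CW}. Hence a scalar function $f$ satisfies
\begin{equation}\label{EqFix}
\sum_Jf(J)u_{JI}=f(I)1
\end{equation}
for all $n$ and all $I$ with letters at most $n$ if and only if it is a $\CC$-function. Indeed, the coefficients are unique for large $n$ and so do not depend on $n$. In this case \eqref{EqFix} holds for all $I$, because $u\oplus1_{N-n}$ satisfies the relations of size $N$.

An \emph{array} is a family $x=(x_I)$ indexed by the words of one shape. Products and adjoints are defined by
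\[(xy)_{IJ}:=x_Iy_J,\qquad(x^\dagger)_I:=(x_{\bar I})^*.\]

\begin{defn}
A family $(x^\alpha)$ of arrays in a unital $C^*$-algebra with a state $\phi$ is \emph{invariant} if $I\mapsto\phi(z_I)$ is a $\CC$-function for every monomial $z$ in the $x^\alpha$ and $x^{\alpha\dagger}$. For $d=1$ we say $S^+$-, $B^+$- or $O^+$-invariant.
\end{defn}

For self-adjoint families of matrices, this is the invariance under conjugation of \cite{CS}.

\subsection{Covariant arrays}

Fix an invariant family. We let its entries act on the GNS space $L^2$ of the unital $^*$-algebra they generate, with cyclic vector $\Omega$. Inner products are linear in the second variable. Let $C(G_n)$ act on $\cK$ by its universal representation. By \eqref{EqU} and \eqref{EqFix}, the formula
\[W(z_I\Omega\otimes\zeta):=\sum_Jz_J\Omega\otimes u_{JI}\zeta\qquad(z\text{ a monomial})\]
defines an isometry $W=W_n$ of $L^2\otimes\cK$. It is unitary, since it maps $\sum_Iz_I\Omega\otimes u_{JI}^*\zeta$ to $z_J\Omega\otimes\zeta$.

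\begin{defn}
An array $\xi$ of vectors in $L^2$, respectively an array $t$ of bounded operators on $L^2$, is \emph{covariant} if, for all $n$, $I$ and $\zeta$,
\[W(\xi_I\otimes\zeta)=\sum_J\xi_J\otimes u_{JI}\zeta,\qquad\text{respectively}\qquad W(t_I\otimes1)W^*=\sum_Jt_J\otimes u_{JI}.\]
\end{defn}

\begin{lem}\label{LemCov}
We have:
\begin{itemize}
\item[(a)] The arrays $x^\alpha$, the vector $\Omega$ and the scalar $\CC$-functions are covariant. Covariance is preserved by linear combinations, entrywise weak limits, products and adjoints. If $\xi,\eta$ are covariant vector arrays, then $\langle\eta_J,\xi_I\rangle$ is a $\CC$-function of $\bar JI$.
\item[(b)] For every tuple $\gamma$ of finite permutations of $\N$, one for each sheet, there is a unitary $U_\gamma$ with $U_\gamma\xi_I=\xi_{\gamma I}$ and $U_\gamma t_IU_\gamma^*=t_{\gamma I}$ for all covariant $\xi$ and $t$.
\item[(c)] All contractions of a covariant array exist as weak limits, and are covariant.
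\item[(d)] Setting two neighbouring indices equal, in a sheet of type $S^+$, turns a covariant array into a shorter covariant array.
\item[(e)] The projection onto the closed span of the entries of a set of covariant vector arrays preserves covariance.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{EqU}, \eqref{EqFix} and the unitarity of $W$. For (b), restrict $W$ to $L^2\otimes\zeta$, where $\zeta$ spans the one-dimensional representation of $C(G_n)$ given by $\gamma$.

(c) By (b) the entries are uniformly bounded. By (a) their coefficients with respect to the vectors $z_I\Omega$ are eventually constant in $v$. So the limits exist. For $v>n$ we have $u_{jv}=\delta_{jv}$, so the covariance relation for $W_n$ holds in the remaining indices, and it passes to the limit.

Part (d) follows from $u_{ji}u_{j'i}=\delta_{jj'}u_{ji}$. For (e), note that $W^*(\xi_J\otimes\zeta)=\sum_I\xi_I\otimes u_{JI}^*\zeta$. Hence the span, tensored with $\cK$, reduces $W$.
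\end{proof}

Let $M$ be the von Neumann algebra on $L^2$ generated by the entries of the family.

\begin{lem}\label{LemExp}
Let $N\subset M$ be a von Neumann subalgebra generated by the entries of some covariant arrays, and let $\phi$ be faithful on $N$.
\begin{itemize}
\item[(a)] An array $t$ with entries in $N$ is covariant as soon as $t\Omega$ is.
\item[(b)] A $\phi$-preserving conditional expectation $M\to N$ preserves covariance.
\item[(c)] If $\phi$ is faithful on $M$, its modular group preserves covariance.
\end{itemize}
\end{lem}
\begin{proof}
In (a), both sides of the covariance relation lie in $N\bar\otimes\BB(\cK)$, and they agree on the separating subspace $\Omega\otimes\cK$. Part (b) follows from (a) and Lemma \ref{LemCov}(e).

(c) For a bounded functional $\psi$ on $C(G_n)$, put $W_\psi=(\id\otimes\psi)(W)$ and $\bar\psi(a)=\overline{\psi(a^*)}$. Let $S$ be the closure of $t\Omega\mapsto t^*\Omega$, $t\in M$. Since $W(M\otimes1)W^*\subset M\bar\otimes\BB(\cK)$, we have $W_{\bar\psi}S\subset SW_\psi$. The antipode $R:u_{ij}\mapsto u_{ji}$ is a $^*$-antiautomorphism of $C(G_n)$, and the above formula for $W^*$ shows that $W_\psi^*=W_{\bar\psi\circ R}$. Taking adjoints, we obtain $W_\psi S^*\subset S^*W_{\bar\psi}$ for all $\psi$. Thus every $W_\psi$ commutes with $\Delta=S^*S$, and $W$ commutes with $\Delta^{it}\otimes1$.
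\end{proof}

\subsection{Wick arrays}

The following is a free version of the Hoeffding decomposition. A \emph{Wick array} is a covariant vector array which vanishes on non-admissible words and all of whose contractions vanish. Let $H_r$ be the space of Wick arrays of shape $r$. Note that $\Omega\in H_0$.

\begin{prop}\label{PropWick}
The $H_r$ are Hilbert spaces, with inner products such that
\[\langle\eta_{w'},\xi_w\rangle=\delta_{w'w}\langle\eta,\xi\rangle\]
for all Wick arrays $\xi,\eta$ and admissible words $w,w'$. The entries of the Wick arrays span a dense subspace of $L^2$.
\end{prop}
\begin{proof}
The $\CC$-function $\langle\eta_{w'},\xi_w\rangle$ of $\bar w'w$ is centred on both parts of each sheet. By Lemma \ref{LemCentred}, only the nested pairing of $\bar w'$ with $w$ can contribute. This gives the formula. The space $H_r$ is complete, because its defining conditions pass to uniform limits.

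Let $\xi$ be covariant of length $n$. Let $Q$ be the projection onto the orthogonal complement of all entries of covariant vector arrays of length less than $n$. By Lemma \ref{LemCov}(c), (d) and (e), $Q\xi$ is a Wick array. Density follows by induction on $n$.
\end{proof}

\section{Representation of invariant arrays}

\subsection{Fock arrays}

Let $\cF$ be the full Fock space over $\ell^2(\N)$, with creation operators $\ell_i$, so that $\ell_i^*\ell_j=\delta_{ij}$; see \cite{Vo}. The space $\cF^{\otimes d}$ has an orthonormal basis $(e_w)$ indexed by all words.

\begin{defn}
Let $H$ be a Hilbert space with a unit vector $\zeta$. A \emph{Fock array} of shape $m$ is a finite sum of arrays
\[I\mapsto T\otimes\bigotimes_{\nu=1}^df^\nu_1(\ell_{i^\nu_1})\cdots f^\nu_{m_\nu}(\ell_{i^\nu_{m_\nu}}),\qquad T\in\BB(H).\]
Here $f^\nu_s(\ell)$ is any $^*$-polynomial in $\ell$ if the sheet $\nu$ has type $S^+$. It is one of $1,\ell,\ell^*$ for type $B^+$, and one of $\ell,\ell^*$ for type $O^+$. We use the vector state of $\zeta\otimes e_\emptyset$.
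\end{defn}

\subsection{The representation theorem}

The first step of the proof below is a variant of the through-block decomposition of partitions in \cite{FW}.

\begin{thm}\label{ThmFock}
A family of arrays is invariant if and only if its entries have the same joint $^*$-distribution as those of a family of Fock arrays. The number of terms needed for an array is bounded in terms of its shape.
\end{thm}
\begin{proof}
The vacuum expectation of a product of operators $\ell_i$ and $\ell_i^*$ is either zero or $\delta_p$ for a noncrossing pairing $p$. Factors $1$ add singletons to $p$, and setting neighbouring indices equal keeps it noncrossing. Products and adjoints of Fock arrays are Fock arrays. Hence families of Fock arrays are invariant.

Conversely, take an invariant family. Put $H=\bigoplus_rH_r$ and $\zeta=\Omega$. By Proposition \ref{PropWick}, the rule $\xi_w\mapsto\xi\otimes e_w$, for admissible $w$, defines an isometry $\iota:L^2\to H\otimes\cF^{\otimes d}$. Let $x$ be a member of the family, of shape $m$.

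\emph{Step 1: Matrix coefficients.} Consider partitions in $\CC$ with some left points, $m$ middle points and some right points. Call such a partition a \emph{core} if every block contains a middle point, at most one left point and at most one right point. The number $N$ of cores is finite. For a core $p$ and $t\in\N_0^d$, let $p[t]$ arise by surrounding the sheet $\nu$ of $p$ with $t_\nu$ nested pairs.

Let $\xi\in H_r$ and $\eta\in H_s$. Then $\langle\eta_{w'},x_I\xi_w\rangle$ is a $\CC$-function of $\bar w'Iw$, centred on the left and on the right. Its coefficients $c_q(\eta,\xi)$ are sesquilinear. Let $q$ contribute at admissible $w,w'$. By Lemma \ref{LemCentred}, each block of $q$ has at most one left and one right point, and a block without middle points has one of each. All blocks outside such a pair are again such pairs. Hence $q=p[t]$ for a core $p$, and
\begin{equation}\label{EqCoeff}
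\langle\eta_{w'},x_I\xi_w\rangle=\sum_pc_{p[t]}(\eta,\xi)\,\delta_{p[t]}(\bar w'Iw).
\end{equation}
The sum runs over the cores for which some (unique) $t$ makes the shapes match.

\emph{Step 2: The operators $T_p$.} If $\bar w'Iw$ has kernel $p[t]$, then $w$ and $w'$ are admissible. These words turn \eqref{EqCoeff} into a unitriangular system with entries $0,1$ and at most $N$ unknowns. Therefore
\[|c_{p[t]}(\eta,\xi)|\leq2^N\sup_I\|x_I\|\,\|\eta\|\,\|\xi\|,\]
uniformly in $t$. Let $p$ have $s_0$ left and $r_0$ right points. We obtain $T_p\in\BB(H)$ which maps $H_{r_0+t}$ to $H_{s_0+t}$ with $\langle\eta,T_p\xi\rangle=c_{p[t]}(\eta,\xi)$, and which vanishes on the other $H_r$.

\emph{Step 3: The operators on $\cF$.} We work in one sheet. Put $\tilde\ell=\ell(1-\ell\ell^*)$ for type $S^+$, and $\tilde\ell=\ell$ otherwise. Let $\rho$ be the restriction of $p$ to the middle points. For a block $\beta$ of $\rho$, let $g_\beta(\ell)$ be $\tilde\ell$, $\tilde\ell^*$, $\ell\ell^*$ or $1$, according to whether $p$ joins $\beta$ to the left only, to the right only, to both sides or to neither. Set
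\[\Theta_p(I):=\delta_\rho(I)\prod_\beta g_\beta(\ell_{i_{\min\beta}}),\]
with the blocks ordered by their first points.

As $p$ is noncrossing, a block nested inside another block of $\rho$ has $g_\beta=1$. For the same reason, the nontrivial factors are first some $\tilde\ell$, then at most one $\ell\ell^*$, and then some $\tilde\ell^*$. So $\Theta_p(I)$ removes prescribed initial letters of an admissible word, possibly tests the next letter, and then adds prescribed letters provided that the result is admissible. Its coefficient $\langle e_{w'},\Theta_p(I)e_w\rangle$ at admissible words is therefore $\delta_{p[t]}(\bar w'Iw)$ if the shapes match, and zero otherwise. The span of the admissible words reduces $\Theta_p(I)$.

We now distribute $\Theta_p(I)$ over the levels. A singleton $\beta$ of $\rho$ receives the factor $g_\beta(\ell)$. The points of a larger block receive, in order,
\[g_\beta(\ell)\ell^*,\quad\ell\ell^*,\quad\ldots,\quad\ell\ell^*,\quad\ell.\]
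Using $\ell_i^*\ell_j=\delta_{ij}$, from the innermost blocks outwards, we see that the product of all these factors is $\Theta_p(I)$. For type $B^+$ only $1,\ell,\ell^*$ occur, and for type $O^+$ only $\ell,\ell^*$.

\emph{Step 4: Conclusion.} Let $\Theta_p(I)$ now be the tensor product over the sheets. Then $X_I=\sum_pT_p\otimes\Theta_p(I)$ is a Fock array. Both $T_p$ and $\Theta_p(I)$ change shapes by $s_0-r_0$, so the range of $\iota$ reduces $X_I$. By \eqref{EqCoeff} we have $\iota^*X_I\iota=x_I$, and $\iota\Omega=\zeta\otimes e_\emptyset$.
\end{proof}

\begin{cor}\label{CorProduct}
A family of arrays of positive lengths is $S^+$-invariant if and only if it has the $^*$-distribution of a family of products $a^1_{i_1}\cdots a^m_{i_m}$, where all the sequences involved form an $S^+$-invariant family.
\end{cor}
\begin{proof}
Such products are invariant by definition. Conversely, let $X_I=\sum_{p=1}^NT_p\otimes f_{p,1}(\ell_{i_1})\cdots f_{p,m}(\ell_{i_m})$, and let $e_{pq}$ be the matrix units of $\BB(\ell^2(\N_0))$. Replacing every $X$ by $e_{00}\otimes X$, and $\zeta$ by $e_0\otimes\zeta$, does not change the distribution. For $m\geq2$, the array $e_{00}\otimes X$ is the product of the Fock sequences
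\[\sum_pe_{0p}\otimes T_p\otimes f_{p,1}(\ell_i),\qquad\sum_pe_{pp}\otimes1\otimes f_{p,s}(\ell_i)\quad(1<s<m),\qquad\sum_pe_{p0}\otimes1\otimes f_{p,m}(\ell_i).\qedhere\]
\end{proof}

\section{Matrices invariant under $S_n^+$}

From now on $d=1$. A $W^*$-probability space is a von Neumann algebra with a faithful normal state.

\subsection{Operator-valued cumulants}

We recall some facts from \cite[Ch.~3]{Sp}. The cumulants of a conditional expectation $E$ onto an algebra $N$ are defined by $E(z_1\cdots z_k)=\sum_{p\in NC(k)}\kappa_p(z_1,\ldots,z_k)$, where $\kappa_p$ nests the cumulants according to the blocks of $p$. They are $N$-balanced bimodule maps, and they are normal in each variable if $E$ is normal. For $k\geq2$, $\kappa_k$ vanishes if one argument lies in $N$. Freeness over $N$ is equivalent to the vanishing of mixed cumulants. Finally,
\begin{equation}\label{EqProd}
\kappa_{k-1}(z_1,\ldots,z_tz_{t+1},\ldots,z_k)=\kappa_k(z_1,\ldots,z_k)+\sum_p\kappa_p(z_1,\ldots,z_k),
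\end{equation}
where $p\in NC(k)$ runs over the partitions with two blocks which separate $t$ from $t+1$.

\subsection{Vertices and edges}\label{SectCommon}

This subsection applies to both $S^+$ and $B^+$. Let $(M,\phi)$ be a $W^*$-probability space generated by an invariant family. Among the covariant arrays with entries in $M$, let $B$ consist of those of length zero and $A$ of those of length one. We view $B\subset A$ as the constant sequences. Let $\cA$ be the von Neumann algebra generated by the entries of all $a\in A$.

By Takesaki's theorem \cite{Ta}, a von Neumann subalgebra admits a $\phi$-preserving conditional expectation if and only if it is stable under the modular group. Lemma \ref{LemExp} therefore provides such expectations $E_B:M\to B$ and $E:M\to\cA$, and they preserve covariance. For $a\in A$ and $b\in B$, the number $\phi(ba_i)$ does not depend on $i$. Since $\lim_va_v\in B$, we get $\lim_va_v=E_B(a_i)$ for all $i$.

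Let $Y$ be the space of covariant matrices $y$ over $M$ with $E(y_{ij})=0$ for all $i,j$. For $y,y'\in Y$ we define the covariant matrix
\[(y*y')_{ij}:=\lim_vy_{iv}y'_{vj}.\]

\begin{lem}\label{LemY}
Let $y,y',y''\in Y$ and $a,a'\in A$.
\begin{itemize}
\item[(a)] We have $\lim_vy_{iv}a_v=\lim_va_vy_{vi}=\lim_vy_{vv}=0$.
\item[(b)] The vector $E((y*y')_{12})\Omega$ is orthogonal to $a_1a'_2\Omega$.
\item[(c)] The two iterated limits of $y_{iv}y'_{vv'}y''_{v'j}$, for $v,v'\to\infty$, agree.
\end{itemize}
\end{lem}
\begin{proof}
The limits in (a) are covariant of length at most one, so their entries lie in $\cA$. They are also annihilated by $E$. The inner product in (b) equals $\phi((a'_2)^*a_1^*y_{13}y'_{32})$. This is unchanged if we replace the letter $1$ by a large $v$, so it vanishes by (a). In (c), the coefficients with respect to the vectors $z_I\Omega$ are constant for large $v\neq v'$.
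\end{proof}

\subsection{The vertex part}

\begin{defn}
A \emph{free sequence} in a $W^*$-probability space $(M,\phi)$ consists of von Neumann algebras $B\subset A$ and unital normal embeddings $\lambda_i:A\to M$, $i\in\N$, which agree on $B$, with the following properties. The algebras $B$ and $A_i=\lambda_i(A)$ have $\phi$-preserving expectations, $E_B\circ\lambda_i$ does not depend on $i$, and the $A_i$ are free with respect to $E_B$. We write $\cA$ for the von Neumann algebra generated by the $A_i$, $E$ for the $\phi$-preserving expectation onto it, and $\epsilon_i=\lambda_i^{-1}\circ E_{A_i}$.

A matrix $g$ over $\cA$ is a \emph{vertex matrix} if $g_{ii}=\lambda_i(a)$ for one $a\in A$, and if some sequence of finite sums of matrices $(\lambda_i(a')\lambda_j(a''))$ converges to $g_{ij}$ in $L^2$ for all $i\neq j$.
\end{defn}

By the moment-cumulant formula, the sequences $(\lambda_i(a))_i$ form an $S^+$-invariant family, as in \cite{KS}. So we may speak of covariant arrays over $\cA$. A \emph{reduced product} is a product $\lambda_{k_1}(a^1)\cdots\lambda_{k_r}(a^r)$ with $E_B(\lambda_1(a^s))=0$ and $k_s\neq k_{s+1}$ for all $s$; for $r=0$ it is an element of $B$. Every product of elements of the $A_i$ is a sum of reduced products, whose index words are subwords of the original one.

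\begin{lem}\label{LemVertex}
Consider a free sequence.
\begin{itemize}
\item[(a)] A matrix over $\cA$ is covariant if and only if it is a vertex matrix.
\item[(b)] Let $\theta$ be multilinear, and let $a^1,\ldots,a^{k-1}$ be covariant arrays over $\cA$. For $a_t=a^t_{K_t}$, the right hand side of \eqref{EqMain} is a covariant array in the word $i_1j_1K_1i_2j_2K_2\ldots i_kj_k$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The matrices $\lambda_i(a')\lambda_j(a'')$ and $\delta_{ij}\lambda_i(a)$ are covariant. By Lemma \ref{LemExp}(a), so are all vertex matrices. Conversely, let $g$ be covariant, and let $a_K$ be a reduced product with index word $K$. Lemma \ref{LemCentred} applies to the function $\langle a_K\Omega,g_{ij}\Omega\rangle$ of $\bar Kij$. It shows that the points of $K$ must be joined to different points among $i,j$. Hence $g_{12}\Omega$ is orthogonal to $a_K\Omega$ unless $K$ is one of $\emptyset,1,2,12$, and $g_{11}\Omega$ is orthogonal to it unless $K$ is $\emptyset$ or $1$. Reduced products with different index words are orthogonal. So $g_{12}\Omega$ lies in the closed span of $A_1A_2\Omega$, and $g_{11}\in A_1$. Now apply the unitaries $U_\gamma$.

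(b) For $c\in A$, we have $\phi(\lambda_1(c\,\epsilon_j(a^t_K)))=\phi(\lambda_j(c)a^t_K)$. By Lemma \ref{LemDet}, $\epsilon_j(a^t_K)$ is thus an $A$-valued $NC$-function of $jK$. Our array is therefore a sum of arrays
\[\lambda_{i_1}(a)\;\cyc\;\delta_p(i_1,\ldots,i_k)\prod_t\delta_{q_t}(j_tK_t)\]
with $p$ and the $q_t$ noncrossing. The scalar factor belongs to a noncrossing partition: starting from $p$, attach each $j_t$ to its cyclic neighbour $i_{t+1}$, and then insert $q_t$ at $j_t$. Conclude by Lemma \ref{LemCov}(a) and (d).
\end{proof}

\subsection{The edge part}

\begin{defn}\label{DefEdge}
An \emph{edge algebra} over a von Neumann algebra $A$ is a possibly nonunital $^*$-algebra $(Y,\circ,\dagger)$ which is a unital $A$-bimodule, in such a way that $A\oplus Y$ is a $^*$-algebra, together with a bilinear map $[\cdot,\cdot]:Y\times Y\to A$ such that:
\begin{itemize}
\item[(i)] $[ay,y'a']=a[y,y']a'$, \ $[ya,y']=[y,ay']$ \ and \ $[y\circ y',y'']=[y,y'\circ y'']$.
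\item[(ii)] $[y^\dagger,y]\geq0$, and $a\mapsto[y^\dagger,ay]$ is normal.
\item[(iii)] For every finite sum $z=\sum_sy_s\circ z_s$ we have $[z^\dagger,z]\leq\sum_{s,t}\big[z_s^\dagger,[y_s^\dagger,y_t]z_t\big]$.
\end{itemize}
\end{defn}

\begin{defn}
Let $\cA$ be generated by a free sequence of copies of $A$. Let $M\supseteq\cA$ be a von Neumann algebra with a normal expectation $E$ onto $\cA$, equipped with the state $\phi\circ E$, which need not be faithful. A \emph{realization} of $Y$ in $M$ is a linear, $\dagger$-preserving map $y\mapsto(y_{ij})$ to matrices over $M$ with the following properties. These matrices and the sequences $(\lambda_i(a))$ together form an $S^+$-invariant family, and
\begin{gather*}
(aya')_{ij}=\lambda_i(a)y_{ij}\lambda_j(a'),\qquad y_{ii}=0,\qquad E(y_{ij})=0,\qquad\lim_vy_{iv}=0,\\
\lim_vy_{iv}y'_{vj}=\delta_{ij}\lambda_i([y,y'])+(y\circ y')_{ij}.
\end{gather*}
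The limits are weak limits of bounded sequences.
\end{defn}

\begin{prop}\label{PropStructure}
In the situation of Section \ref{SectCommon}, for type $S^+$, the maps $\lambda_i(a)=a_i$ form a free sequence, and $Y$ is an edge algebra over $A$ which is realized in $M$.
\end{prop}
\begin{proof}
By Lemma \ref{LemCov}, $A$ is a von Neumann algebra under pointwise operations, and the $\lambda_i$ are normal embeddings. The $A_i$ have expectations by Lemma \ref{LemExp}(c). If $a^1,\ldots,a^r\in A$ are annihilated by $E_B$ and $b\in B$, then $\phi(ba^1_{k_1}\cdots a^r_{k_r})$ is centred on all its points. By Lemma \ref{LemCentred} it vanishes on admissible words, for $r\geq1$. This is freeness; we have recovered the theorem of \cite{KS,Cu1}.

The space $Y$ is an $A$-bimodule by Lemma \ref{LemCov}(d). The diagonal of $y\in Y$ lies in $A$, so it is zero. Let $[y,y']\in A$ be the diagonal of $y*y'$, and let $y\circ y'$ be its off-diagonal part. Then $E(y\circ y')$ is a vertex matrix, and it vanishes by Lemma \ref{LemY}(b). Hence $y\circ y'\in Y$. Associativity and the last identity in (i) follow from Lemma \ref{LemY}(c). The other algebraic identities are immediate. Property (ii) follows from $[y^\dagger,ay]=\epsilon_1(y_{21}^*a_2y_{21})$.

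For (iii), let $c\in A$. The vector $z_{12}c_2\Omega$ has squared norm $\phi(\lambda_2(c^*[z^\dagger,z]c))$. It is the weak limit of the vectors $\sum_s(y_s)_{1v}(z_s)_{v2}c_2\Omega$. To compute the squared norm of these, send first the letter $1$ and then $v$ to infinity. The result is $\phi(\lambda_2(c^*hc))$, where $h$ is the right hand side of (iii). Since $c$ is arbitrary and $\phi$ is faithful, $[z^\dagger,z]\leq h$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{PropCumulants}
In any realization of an edge algebra, for $k\geq2$, $y^t\in Y$ and $a_t\in\cA$,
\begin{multline*}
\kappa_k(y^1_{i_1j_1}a_1,\ldots,y^{k-1}_{i_{k-1}j_{k-1}}a_{k-1},y^k_{i_kj_k})\\
=\cyc\;\omega(i_1,\ldots,i_k)\;\lambda_{i_1}\big([\,y^1\epsilon_{j_1}(a_1),\;y^2\epsilon_{j_2}(a_2)\circ\cdots\circ y^k]\big).
\end{multline*}
\end{prop}
\begin{proof}
We use induction on $k$. Multiply both sides from the left by $a_0\in\cA$ and apply $\phi$. Call the results $F$ and $F'$. It suffices to show that $F=F'$. By normality, we may assume that each $a_t$ is a product of elements of the $A_i$, with index word $K_t$. Cumulants are linear combinations of nested expectations. So Lemmas \ref{LemExp}(b) and \ref{LemVertex}(b) show that $F$ and $F'$ are $NC$-functions of the word
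\[K_0\,i_1j_1\,K_1\,i_2j_2\,K_2\ldots i_kj_k.\]
By Lemma \ref{LemDet} we may assume that its kernel is noncrossing. This property passes to subwords, so we may also assume that all $a_t$ are reduced products.

Some block of the kernel is an interval. Let $v$ be its letter. The value of $F$ does not change if $v$ is replaced by any sufficiently large number. There are four cases.

\emph{Case 1: The block contains none of the $i_t,j_t$.} Then it is a single point of some $K_t$. The corresponding factor tends weakly to zero as $v\to\infty$, so $F=0$. By freeness, $\epsilon_j(a_t)=0$ for all $j\neq v$. This gives $F'=0$, also when $t=0$.

\emph{Case 2: The block contains $i_t$ and $j_t$ for some $t$.} Then $F=0$, as $y^t_{vv}=0$. If the Kronecker symbols in $F'$ are nonzero, then $i_t=i_{t+1}$, with subscripts taken modulo $k$. So $F'=0$ by \eqref{EqOmegaNC}.

\emph{Case 3: The block contains exactly one of the points $i_t,j_t$.} Then one of the Kronecker symbols vanishes, so $F'=0$. The block has at most one further point, which belongs to an adjacent factor from $A_v$. We absorb this factor into $y^t$. Since $y_{iv}$ and $y_{vj}$ tend weakly to zero for every $y\in Y$, we get $F=0$.

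\emph{Case 4: The block consists of $j_t$, $K_t$ and $i_{t+1}$, where $t<k$.} Then $a_t\in A_v$. We absorb it into $y^t$ on both sides. If $k=2$, letting $v\to\infty$ gives
\[F=\lim_v\phi(a_0y^1_{i_1v}y^2_{vj_2})=\delta_{i_1j_2}\phi(a_0\lambda_{i_1}([y^1,y^2]))=F'.\]
Let $k\geq3$ and apply \eqref{EqProd}. In each $\kappa_p$, the block containing $t$ gives a cumulant of order less than $k$, in which $v$ is a column index but not a row index. It vanishes by induction, or by $E(y_{ij})=0$ if its order is one. Hence we may replace $\kappa_k$ by $\kappa_{k-1}$ with the argument $y^t_{i_tv}y^{t+1}_{vj_{t+1}}a_{t+1}$, where $a_k:=1$. Let $v\to\infty$. The diagonal part of the limit lies in $\cA$ and does not contribute, because $k-1\geq2$. The argument which remains is $(y^t\circ y^{t+1})_{i_tj_{t+1}}a_{t+1}$. By \eqref{EqOmegaNC}, deleting the letter $i_{t+1}=v$ does not change $\omega$. The induction hypothesis now gives $F=F'$.
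\end{proof}

\subsection{The classification}

\begin{thm}\label{ThmS}
Let $(x^\alpha)$ be a family of infinite matrices, closed under $\dagger$, whose entries generate the $W^*$-probability space $(M,\phi)$. The following are equivalent.
\begin{itemize}
\item[(a)] The family is $S^+$-invariant.
\item[(b)] There is a free sequence in $M$ such that every $E(x^\alpha)$ is a vertex matrix and \eqref{EqMain} holds, for all $k\geq2$ and some multilinear maps $\theta^{\alpha_1\ldots\alpha_k}$.
\item[(c)] The same holds with the maps \eqref{EqTheta}, for elements $y^\alpha$ of an edge algebra.
\end{itemize}
\end{thm}
\begin{proof}
Assume (a), and take $A$ and $Y$ from Proposition \ref{PropStructure}. The matrix $E(x^\alpha)$ is covariant, hence a vertex matrix, and $y^\alpha=x^\alpha-E(x^\alpha)$ lies in $Y$. In cumulants of order at least two we may replace $x^\alpha$ by $y^\alpha$. So Proposition \ref{PropCumulants} gives (c), which implies (b).

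Assume (b). By Lemma \ref{LemVertex}, a cumulant of any order of the matrices $x^\alpha$, with covariant arrays over $\cA$ inserted, is a covariant array over $\cA$. By induction on the number of blocks, each $\kappa_p(x^{\alpha_1}_{i_1j_1},\ldots,x^{\alpha_k}_{i_kj_k})$ is then covariant. Summing over $p$ and applying $\phi$ yields an $NC$-function. This is (a).
\end{proof}

It remains to show that the data in (c) are subject to no further constraint. We use creation, gauge and annihilation operators as in \cite{GSS,Sp}, with a corrected inner product. The role of condition (iii) resembles that of the complete positivity of $\eta-\id$ for the convolution powers of \cite{ABFN}.

\begin{thm}\label{ThmExist}
Let $(A,\phi)$ be a $W^*$-probability space with a $\phi$-preserving expectation onto $B\subset A$, and let $\cA=*_BA$ be the free product of infinitely many copies. Every edge algebra $Y$ over $A$ has a realization. Hence, for any vertex matrices $g^\alpha$ and any $y^\alpha\in Y$, the matrices $x^\alpha=g^\alpha+y^\alpha$ are $S^+$-invariant and satisfy $E(x^\alpha)=g^\alpha$, \eqref{EqMain} and \eqref{EqTheta}.

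There is a realization whose state is a faithful trace if and only if $\phi$ is a trace on $A$ and $\phi([y,y'])=\phi([y',y])$ for all $y,y'\in Y$.
\end{thm}
\begin{proof}
\emph{Step 1: The Hilbert space.} Call a bounded $^*$-representation of $A\oplus Y$ \emph{good} if it is normal on $A$ and maps every matrix $\big([y_s^\dagger,y_t]-y_s^\dagger\circ y_t\big)_{s,t}$ to a positive operator matrix. We construct Hilbert spaces $L_n$, each with a normal representation of $\cA$ and with good representations $\pi_j$ extending $\lambda_j$. Let $L_0=L^2(\cA)$ and $\pi_j(Y)=0$. These are good by (ii).

Given $L_n$, let $N_j$ be the separated completion of the algebraic tensor product of $Y$ and $L_n$ for the positive form
\[\langle y\otimes\xi,y'\otimes\xi'\rangle:=\big\langle\xi,\pi_j([y^\dagger,y']-y^\dagger\circ y')\xi'\big\rangle.\]
This form is dominated by $\langle\xi,\lambda_j([y^\dagger,y'])\xi'\rangle$, the inner product of the interior tensor product $Y\otimes_AL_n$. By (iii), left multiplication by $A\oplus Y$ is bounded on the pre-Hilbert module $Y$, and the above matrices act positively on its direct sums. So $Y\otimes_AL_n$ is a good representation. Left multiplication is compatible with adjoints for both forms. Hence the smaller form is given by a positive contraction in the commutant. Thus $N_j$ is equivalent to a subrepresentation of $Y\otimes_AL_n$, and is good.

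Let $L_{n+1}$ be the orthogonal sum, over $i\neq j$, of the separated completions of $\cA\otimes N_j$ for the forms $\langle a\otimes\eta,a'\otimes\eta'\rangle=\langle\eta,\epsilon_i(a^*a')\eta'\rangle$. Write $(a\otimes\eta)_{ij}$ for a vector in the summand $(i,j)$, and put $(\,\cdot\,)_{jj}=0$. The algebra $\cA$ acts by left multiplication. Define, for $\xi\in L_n$ and $k\neq l$,
\[C_{ij}(y)\xi:=(1\otimes y\otimes\xi)_{ij},\qquad\Lambda_{ij}(y)(a\otimes\eta)_{kl}:=\delta_{jk}\,(1\otimes y\,\epsilon_j(a)\eta)_{il},\]
and $\Lambda_{ij}(y)=0$ on $L_0$. We put $\pi_i(y)=\Lambda_{ii}(y)$. On $L_{n+1}$, $\pi_i$ is the sum of the $N_j$, $j\neq i$, and of a representation in which $Y$ acts as zero. So it is good, and the construction continues.

\emph{Step 2: The matrices.} On $\bigoplus_nL_n$, the norms of $C_{ij}(y)$ and $\Lambda_{ij}(y)$ are at most $\|[y^\dagger,y]\|^{1/2}$, and $\Lambda_{ij}(y)^*=\Lambda_{ji}(y^\dagger)$. Put $y_{ii}=0$ and
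\[y_{ij}:=C_{ij}(y)+\Lambda_{ij}(y)+C_{ji}(y^\dagger)^*\qquad(i\neq j).\]
This respects $\dagger$ and the bimodule structure. For $a\in\cA$ and $y''=\epsilon_j(a)y'$, the definitions give
\begin{equation}\label{EqRules}
\begin{aligned}
C_{ji}(y^\dagger)^*\,a\,C_{kl}(y')&=\delta_{jk}(1-\delta_{kl})\,\delta_{il}\,\big(\lambda_i([y,y''])-\Lambda_{il}(y\circ y'')\big),\\
\Lambda_{ij}(y)\,a\,C_{kl}(y')&=\delta_{jk}(1-\delta_{kl})\,C_{il}(y\circ y'').
\end{aligned}
\end{equation}

Consider a monomial in the arrays $C(y)$, $C(y)^\dagger$, $\Lambda(y)$ and $\lambda(a)$. We claim that its compression to $L_0$ has entries in $\cA$, whose values under $\phi$ form an $NC$-function. This is clear if there is no factor $C^\dagger$ or $\Lambda$. Otherwise take the rightmost such factor. If no $C$ follows it, the compression is zero. If one does, apply \eqref{EqRules} with $a=a_K$ a product of sequences. This replaces the interval $ijKkl$ by $il$. Since $\epsilon_j(a_K)$ is an $NC$-function of $jK$, the new Kronecker symbols create no crossings. The claim follows by induction on the number of factors $C$, $C^\dagger$, $\Lambda$.

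So compression to $L_0$ is a normal expectation $E$ from the generated von Neumann algebra onto $\cA$. We have $E(y_{ij})=0$, and the family is $S^+$-invariant.

\emph{Step 3: The limits.} As $v\to\infty$, the operators $C_{iv}(y)^*$, $C_{vi}(y)^*$ and $\Lambda_{iv}(y)$ tend strongly to zero. So $y_{iv}\to0$ weakly, and $y_{iv}y'_{vj}$ has the same weak limit as
\[\big(C_{vi}(y^\dagger)^*+\Lambda_{iv}(y)\big)\big(C_{vj}(y')+\Lambda_{vj}(y')\big).\]
Put $z=y\circ y'$. Then $\Lambda_{iv}(y)\Lambda_{vj}(y')\to\Lambda_{ij}(z)$. By \eqref{EqRules} and its adjoint, the whole limit is
\[\delta_{ij}\big(\lambda_i([y,y'])-\Lambda_{ii}(z)\big)+C_{ij}(z)+C_{ji}(z^\dagger)^*+\Lambda_{ij}(z)=\delta_{ij}\lambda_i([y,y'])+z_{ij}.\]
We have obtained a realization. The claims on $x^\alpha$ follow from Lemma \ref{LemVertex}(a) and Proposition \ref{PropCumulants}.

\emph{Step 4: Traces.} The conditions are necessary, since $\phi([y,y'])=\phi(y_{12}y'_{21})$. Assume that they hold. Then $\phi$ is a trace on $\cA$. With $z^t=y^t\epsilon_{j_t}(a_t)$, Proposition \ref{PropCumulants} gives
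\[\phi\big(\kappa_k(y^1_{i_1j_1}a_1,\ldots,y^k_{i_kj_k}a_k)\big)=\cyc\;\omega(i_1,\ldots,i_k)\;\phi([z^1,z^2\circ\cdots\circ z^k]),\]
which is invariant under cyclic rotation. Hence $\phi\circ\kappa_p$ is unchanged when $p$ and the arguments are rotated together. Summing over $p$, we see that $\phi\circ E$ is a trace on the algebra generated by $\cA$ and the $y_{ij}$. It is faithful in its GNS representation.
\end{proof}

\section{Matrices invariant under $B_n^+$}

In this section all cumulants are taken over $B$.

\begin{defn}
Let $E_B:M\to B$ be a $\phi$-preserving conditional expectation.
\begin{itemize}
\item[(a)] A \emph{semicircular system of sequences} is a self-adjoint $B$-bimodule $V$ of sequences in $M$ whose only nonzero cumulants are $\kappa_2(s_i,s'_j)=\delta_{ij}E_B(s_1s'_1)$.
\item[(b)] A matrix over $W^*(B,V)$ is \emph{quadratic} in $V$ if it is an entrywise $L^2$-limit of sums of matrices $(b)$, $(\delta_{ij}b)$, $(s_i)$, $(s_j)$ and $(s_is'_j)$, where $b\in B$ and $s,s'\in V$.
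\item[(c)] As in \cite{CS}, a family $(y^\alpha)$ is \emph{uniformly $R$-cyclic} if each $\kappa_k(y^{\alpha_1}_{i_1j_1}b_1,\ldots,y^{\alpha_k}_{i_kj_k}b_k)$ equals $\cyc$ times an element of $B$ which does not depend on the $i_t,j_t$.
\end{itemize}
\end{defn}

\begin{lem}\label{LemQuad}
In the situation of Section \ref{SectCommon}, for type $B^+$, let $V=\{s\in A\;|\;E_B(s_1)=0\}$. Every covariant matrix $g$ over $\cA$ is a limit as in (b) above. If $g_{12}\Omega$ is orthogonal to all $a_1a'_2\Omega$ with $a,a'\in A$, then $g_{ij}=\delta_{ij}b'$ for some $b'\in B$.
\end{lem}
\begin{proof}
Put $b=E_B(g_{12})$, $s_i=\lim_vg_{iv}-b$, $s'_j=\lim_vg_{vj}-b$ and $b'=\lim_vg_{vv}-b$. Then $s,s'\in V$, and
\[q_{ij}:=g_{ij}-b-s_i-s'_j-\delta_{ij}b'\]
has vanishing contractions. So $q\Omega\in H_2$. For $s^1,s^2\in V$, the arrays $(s^1_is^2_j-\delta_{ij}E_B(s^1_1s^2_1))\Omega$ also lie in $H_2$. Let $\xi$ be the component of $q\Omega$ orthogonal to all of them. We show by induction on $r$ that
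\[\langle s^1_{k_1}\cdots s^r_{k_r}c\,\Omega,\xi_{ij}\rangle=0\qquad(s^t\in V,\ c\in B).\]
This function is centred on $\{i,j\}$. By the induction hypothesis it is centred on the $k_t$ as well. By Lemma \ref{LemCentred} it vanishes unless $r=2$, and then it is a multiple of $\delta_{k_1i}\delta_{k_2j}$. This multiple is zero by the choice of $\xi$. Since the entries of $\xi$ lie in $L^2(\cA)$, we get $\xi=0$, which proves the first claim.

Under the additional assumption it follows that $g_{12}=0$. The terms $b$, $s_1$, $s'_2$ and $q_{12}$ are orthogonal by Proposition \ref{PropWick}. Hence $b$, $s$, $s'$ and $q$ vanish.
\end{proof}

\begin{thm}\label{ThmB}
Let $(x^\alpha)$ be a family of infinite matrices, closed under $\dagger$, whose entries generate the $W^*$-probability space $(M,\phi)$. The following are equivalent.
\begin{itemize}
\item[(a)] The family is $B^+$-invariant.
\item[(b)] There are a $\phi$-preserving expectation $E_B:M\to B$, a semicircular system of sequences $V$, and decompositions $x^\alpha=g^\alpha+y^\alpha$ with the following properties. The $g^\alpha$ are quadratic in $V$. The family $(y^\alpha)$ is closed under $\dagger$, is uniformly $R$-cyclic, and is free from $V$ over $B$.
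\end{itemize}
\end{thm}
\begin{proof}
Assume (b). All cumulants of $V$ and the $y^\alpha$ are $NC_2$-functions. By the moment-cumulant formula, $B$, $V$ and the $y^\alpha$ form a $B^+$-invariant family. It generates $M$. The $g^\alpha$ are covariant for it by Lemma \ref{LemExp}(a), and hence so are the $x^\alpha$. This gives (a).

Assume (a), and use the notation of Section \ref{SectCommon} and Lemma \ref{LemQuad}. Put $g^\alpha=E(x^\alpha)$, so that $y^\alpha=x^\alpha-g^\alpha\in Y$. By Lemmas \ref{LemY}(b) and \ref{LemQuad}, for $y,y'\in Y$ we can write uniquely
\[(y*y')_{ij}=\delta_{ij}[y,y']+(y\circ y')_{ij}\qquad\text{with }[y,y']\in B,\ y\circ y'\in Y.\]
By Lemma \ref{LemY}(c), the product $\circ$ is associative and $[y\circ y',y'']=[y,y'\circ y'']$. Both $V$ and $Y$ are $B$-bimodules. It therefore suffices to show that all cumulants of arrays $z^1,\ldots,z^k\in V\cup Y$ vanish, except for $\kappa_2(s_i,s'_j)=\delta_{ij}E_B(s_1s'_1)$ and
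\[\kappa_k(y^1_{i_1j_1},\ldots,y^k_{i_kj_k})=\cyc\;[y^1,y^2\circ\cdots\circ y^k]\qquad(k\geq2).\]

We use induction on $k$, the case $k=1$ being clear. The true and the claimed values are $B$-valued $NC_b$-functions, by Lemmas \ref{LemExp}(b) and \ref{LemDet}. So we may assume that the index word has its kernel in $NC_b$. Take a block which is an interval, with letter $v$. If it is a singleton, or consists of the two indices of one matrix, then the claimed value is zero. So is the true one, as we see by letting $v\to\infty$ and using Lemma \ref{LemY}(a) and $\lim_vs_v=0$.

Otherwise the block joins the last index of $z^t$ to the first index of $z^{t+1}$. In \eqref{EqProd}, all $\kappa_p$ vanish by induction, because they contain a shorter cumulant in which $v$ occurs exactly once. So we may replace $z^t,z^{t+1}$ by the contraction of their product. If both lie in $V$, this contraction is $E_B(z^t_1z^{t+1}_1)\in B$. If exactly one does, it is zero by Lemma \ref{LemY}(a). If both lie in $Y$, it is $\delta_{ij}[z^t,z^{t+1}]+(z^t\circ z^{t+1})_{ij}$. For $k=2$, applying $E_B$ gives the claim. For $k\geq3$ the terms in $B$ do not contribute, and the induction hypothesis gives the claim.
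\end{proof}

The uniformly $R$-cyclic families are themselves described in \cite[Thm.~2]{CS}: they correspond to the freely infinitely divisible $B$-valued distributions.

\section{Examples of quantum invariant matrices}

\begin{ex}
Let $A=\C$ and $Y=\C y$, with $y=y^\dagger$, $[y,y]=1$ and $y\circ y=cy$ for a real number $c$. Condition (iii) says that $|c|\leq1$. For these $c$ we obtain a tracial $S^+$-invariant matrix with cumulants
\[\kappa_k(y_{i_1j_1},\ldots,y_{i_kj_k})=\cyc\;\omega(i_1,\ldots,i_k)\;c^{k-2}\qquad(k\geq2).\]
The bound on $c$ can be seen directly. Since $\omega(1,2,1,2)=-1$, the variance of $y_{12}y_{21}$ is $1-c^2$. For $c=0$, the entries above the diagonal are free circular elements. For $c=1$, a realization is given by $y_{ij}=h_i^*h_j-\delta_{ij}$ with free Haar unitaries $h_i$. In particular,
\[\omega(i_1,\ldots,i_k)=\kappa_k(h_{i_1}^*h_{i_2},h_{i_2}^*h_{i_3},\ldots,h_{i_k}^*h_{i_1}).\]
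\end{ex}

\begin{ex}
If the product of $Y$ is zero, condition (iii) is automatic. The realization is then an $\cA$-valued semicircular system in the sense of \cite{Sh}, with
\[E(y_{ij}\,a\,y'_{ji})=\lambda_i([y,\epsilon_j(a)y'])\qquad(i\neq j).\]
The variance of an edge depends on its two vertices. This corresponds to the variables $\xi_{\{i,j\}}$ of the classical theorem.
\end{ex}

This last case is detected by four-cycles, as quasi-randomness of graphs is in \cite{CGW}.

\begin{cor}
Let $(x^\alpha)$ be $S^+$-invariant as in Theorem \ref{ThmS}, and let $y^\alpha=x^\alpha-E(x^\alpha)$ with $E$ from Section \ref{SectCommon}. The $y^\alpha$ form an $\cA$-valued semicircular system if and only if $\phi(y^\dagger_{12}y_{23}y^\dagger_{34}y_{41})=0$ for every $y=y^\alpha$.
\end{cor}
\begin{proof}
Put $z=y^\dagger\circ y$. By Proposition \ref{PropCumulants}, the moment equals $\phi(\kappa_4(y^\dagger_{12},y_{23},y^\dagger_{34},y_{41}))=\|z_{21}\Omega\|^2$. So it vanishes in the semicircular case. If it vanishes, then $z=0$. Thus $[(y\circ y')^\dagger,y\circ y']=[y'^\dagger,z\circ y']=0$, and $y\circ y'=0$ for all $y'\in Y$. Hence all cumulants of order at least three vanish.
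\end{proof}

\section{Outlook: free products of quantum groups}\label{SectOutlook}

In Theorem \ref{ThmFock}, the quantum groups of different sheets commute. One can also let them be free. Consider arrays with $m$ levels in one sheet. Call a family \emph{freely separately invariant} if its moments are linear combinations of $\delta_p$ with $p$ noncrossing and never joining different levels. For $m=2$ these partitions form the category $NC*NC$, which corresponds to the glued free product $S_n^+\tilde*S_n^+$ by \cite[Thm.~6.1]{CW}.

\begin{cor}
A family is freely separately invariant if and only if it has the $^*$-distribution of a family of finite sums
\[\sum_pT_p\otimes f_{p,1}(\ell_{mi_1+1})f_{p,2}(\ell_{mi_2+2})\cdots f_{p,m}(\ell_{mi_m+m}).\]
\end{cor}
\begin{proof}
Substitute $mi+s$ for the letter $i$ on level $s$. This fixes $\delta_p$ if $p$ never joins different levels, and turns it into zero otherwise. So the substitution makes every $S^+$-invariant family freely separately invariant, and it preserves the distribution of a family which already is. Now apply Theorem \ref{ThmFock}.
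\end{proof}

We leave two questions open. For three or more levels, Theorem \ref{ThmFock} gives all invariant distributions, but we have no cumulant formula like \eqref{EqMain}. And for non-tracial data, we have not determined when the state in Theorem \ref{ThmExist} can be chosen faithful.

\end{document}
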